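\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cyl}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\mathsf{l}}
\newcommand{\ra}{\mathsf{r}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}

\title{Limit laws for all local statistics in Ewens random permutations}
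\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local statistic is a linear combination of counts of tuples of points of a permutation that satisfy given order and adjacency constraints on positions and values. We show that, under the uniform or Ewens measure on $S_N$, every local statistic either equals a polynomial in $N$ with high probability, or converges to a non-constant limit after a polynomial is subtracted and the result is divided by a power of $\sqrt N$. The normalization is computable, and all limits are expressed through one Gaussian field and one Poissonian random graph. This answers a question of F\'eray. We deduce that every rational polynomial inequality between such counts has a limiting probability. We also classify the limit laws of bivincular pattern counts, a problem raised by F\'eray and by Hofer.
\end{abstract}

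\section{Introduction}

\subsection{Background}
Let $\sigma$ be a random permutation of $[N]=\{1,\dots,N\}$ with the Ewens distribution of parameter $\theta>0$: a permutation with $k$ cycles has probability proportional to $\theta^k$. The uniform distribution is the case $\theta=1$.

Many classical statistics of $\sigma$ count small configurations of points $(i,\sigma(i))$, and their limit laws have been found one family at a time. V.~F\'eray \cite{Fer} treated several of these families with a single bound on cumulants. In \cite[Section 6.4]{Fer} he introduced the following class, which we enlarge by allowing comparisons with the two ends of $[N]$.

\begin{definition}
A \emph{constraint} on integer variables $z_1,\dots,z_k$ is an inequality $u\le u'+t$ with $t\in\Z$ and $u,u'\in\{z_1,\dots,z_k,0,N\}$. For $p\ge0$ and a finite set $S$ of constraints, let $O_{p,S}(\sigma)$ be the number of $(i_1,\dots,i_p)\in[N]^p$ such that $(i_1,\dots,i_p,\sigma(i_1),\dots,\sigma(i_p))$ satisfies $S$. A \emph{local statistic} is a finite real linear combination of the $O_{p,S}$. It is \emph{rational} if the coefficients are rational.
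\end{definition}

Local statistics form an algebra. It contains $N$, $\sigma(1)$, $\sum_i i\sigma(i)$, the major index, the numbers of exceedances and of cycles of a given length, and the number of occurrences of any classical, dashed or bivincular pattern in any fixed power of $\sigma$.

F\'eray asked for a general statement on their asymptotic behavior. He left the question open even for a single bivincular pattern, a case raised again by L.~Hofer \cite{Hof}. We give such a statement for the whole class.

\subsection{Motivating examples}\label{sec:ex}
A general theorem has to cover quite different behaviors.

\medskip
\emph{Gaussian and Poisson limits.} Dashed pattern counts and the number of exceedances are asymptotically normal. The numbers of cycles of a given length and of adjacencies are asymptotically Poisson. See \cite{Fer,Hof} and the references there.

\medskip
\emph{Cancellations.} In a uniform permutation, each of the six classical patterns of size $3$ has fluctuations of order $N^{5/2}$. Their sum weighted by the signature has order $N^2$ and a non-Gaussian limit (see \cite{EZ}). The numbers of peaks and of valleys fluctuate at scale $\sqrt N$, but their difference is determined by the first two and last two values.

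\medskip
\emph{Rare configurations.} The number of pairs $(i,j)$ with $i+1<j$ and $\sigma(i+1)=\sigma(i)+1<\sigma(j)$ has mean of order $N$, yet it vanishes with probability bounded away from $0$ \cite{Fer}. Now count increasing subsequences of length $5$ whose first three terms are consecutive in both position and value. The mean is again of order $N$, but the statistic vanishes with probability $1-O(1/N)$. So the mean and the variance do not give the right normalization in general.

\subsection{The main theorem}
Section \ref{sec:limit} defines a Gaussian field $G$ indexed by finite trees, and an independent random graph $\G$ built on a Poisson process of cycles. From them we construct explicit random variables $L_\Gamma(g)$. Each is a sum, over the copies of a finite graph in $\G$, of multiple integrals with respect to $G$.

\begin{theorem}[main theorem]\label{thm:main}
For every local statistic $T$ there is a polynomial $m$ such that one of the following holds.
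\begin{enumerate}
\item[(i)] $T=m(N)$ with probability $1-O(1/N)$.
\item[(ii)] There is $\alpha\in\{0,\frac12,1,\frac32,\dots\}$ such that
\[\frac{T-m(N)}{N^{\alpha}}\longrightarrow L\quad\text{in distribution},\]
where $L$ is a finite sum of variables $L_\Gamma(g)$ and is \emph{not almost surely constant}.
\end{enumerate}
The case that occurs, the polynomial $m$ and the exponent $\alpha$ do not depend on $\theta$. For rational $T$, an algorithm computes them, together with the expression of $L$. The convergence holds jointly for any finite family of local statistics.
\end{theorem}

The difficulty is that $L$ must be non-constant, however many leading orders cancel. We write $T$ as a sum of terms indexed by small graphs, each with a formal order of magnitude. Three rewriting rules simplify the leading terms. An asymptotic isometry then shows that the terms which survive these rules cannot cancel. If none survives, we pass to the next order, and integrality forces this process to stop.

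\subsection{Applications}
The limit $L$ may have an atom, and then smaller scales decide whether $T$ is above or below a given value. A conditional version of the argument reaches all these scales.

\begin{theorem}[convergence law]\label{thm:sign}
If $T_1,\dots,T_k$ are rational local statistics, then $(\sgn T_1,\dots,\sgn T_k)$ converges in distribution in $\{-1,0,1\}^k$. Hence every Boolean combination of polynomial equations and inequalities with rational coefficients in $N$ and the $O_{p,S}$ has a limiting probability.
\end{theorem}

By contrast, first-order properties of the position and value orders of a uniform permutation need not have limiting probabilities \cite{FW}.

We turn to patterns. A \emph{bivincular pattern} \cite{BCDK} is a triple $(\tau,X,Y)$ with $\tau\in S_p$ and $X,Y\subseteq\{0,\dots,p\}$. Consider positions $i_1<\dots<i_p$ whose images are in the same relative order as $\tau$. Let $s_1<\dots<s_p$ be these images, sorted, and put $i_0=s_0=0$ and $i_{p+1}=s_{p+1}=N+1$. They form an \emph{occurrence} if $i_{x+1}=i_x+1$ for $x\in X$ and $s_{y+1}=s_y+1$ for $y\in Y$. We assume that neither $X$ nor $Y$ is all of $\{0,\dots,p\}$, since this would force $N=p$.

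Joining $x$ to $x+1$ for $x\in X$ divides $\{0,\dots,p+1\}$ into \emph{position blocks}. Likewise $Y$ defines \emph{value blocks}. The \emph{graph of the pattern} has the blocks as vertices and, for each $j\in[p]$, an edge from the position block of $j$ to the value block of $\tau(j)$. The four blocks containing $0$ or $p+1$ are merged into a \emph{root}, which is discarded if isolated. For a component, let $\chi$ be its number of non-root vertices minus its number of edges, so that $\chi\le1$.

\begin{theorem}[bivincular patterns]\label{thm:biv}
Let $O$ be the number of occurrences of a bivincular pattern of size $p\ge2$. Put $a=p-|X|$, $a'=p-|Y|$ and $c=a+a'-p$.
\begin{enumerate}
\item[(i)] If some component has $\chi<0$, then $O=0$ with probability $1-O(1/N)$.
\item[(ii)] If all components have $\chi=1$, then
\[\sqrt N\Big(\frac{O}{N^c}-\frac1{a!\,a'!}\Big)\]
converges in distribution to a centered Gaussian variable. Its variance is \emph{positive} and does not depend on $\theta$.
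\item[(iii)] Otherwise, $O/N^c$ converges in distribution to the functional \eqref{eq:critlimit} of $\G$, which is non-constant if $p\ge3$. Moreover, $\P(O=0)$ tends to the probability that this functional vanishes.
\end{enumerate}
\end{theorem}

Locality cannot be dropped from Theorem \ref{thm:main}. We exhibit mesh patterns with any prescribed rational exponent $\alpha>2$ and with stable limit laws (Proposition \ref{prop:mesh}).

\subsection{Comparison with other methods}
To our knowledge, the three theorems are new already for uniform permutations.

For $\theta=1$, classical pattern counts are $U$-statistics of independent points. This gives their joint normality \cite{JNZ}, the orders of their degenerate combinations \cite{EZ}, and Wiener chaos limits for these combinations \cite{DM}. For dashed patterns, the Gaussian limit is due to F\'eray \cite{Fer} and the positivity of the variance to Hofer \cite{Hof}. S.~Janson \cite{Jan23} treats them as constrained $U$-statistics and gives criteria for degeneracy. Representations by independent variables lose their locality when adjacencies are imposed on both positions and values.

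Some statistics with both kinds of adjacency are known to be asymptotically normal, such as the number of descents of $\sigma$ plus that of $\sigma^{-1}$ \cite{CD}. Weighted dependency graphs \cite{WDG} give normality when a suitable lower bound on the variance is available. The structure of the moments of large classes of statistics, including bivincular counts, is studied in \cite{DK,HR}. For pattern counts under other conjugation-invariant measures, see \cite{Kam,FK}.

We use several known ideas. The expansion in centered indicators follows Hoeffding's decomposition and Janson's decomposition of random graph statistics \cite{Jan94}. Our indicators, however, are dependent and satisfy algebraic relations. The approximation by off-diagonal step functions is It\^o's construction of multiple integrals. Estimates like Lemma \ref{lem:moment} appear in the work of C.~Bordenave and B.~Collins \cite{BC}. The division into tree, unicyclic and complex components comes from sparse random graphs.

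\subsection{Future work}
Our proofs give no speed of convergence. We also do not treat conjugacy classes with many short cycles, where configurations that are negligible here become frequent.

\subsection{Preliminaries: elementary events}
Put $B_{i,s}=\one\{\sigma(i)=s\}$ and $b_{i,s}=B_{i,s}-1/N$. We use two results of \cite{Fer}. First, if $i_1,\dots,i_k$ are distinct and $s_1,\dots,s_k$ are distinct, then by \cite[Lemma 2.1]{Fer}
\begin{equation}\label{eq:F1}
\E\prod_{j=1}^kB_{i_j,s_j}=\frac{\theta^{\gamma}}{(N+\theta-1)\cdots(N+\theta-k)},
\end{equation}
where $\gamma$ is the number of cycles of the partial permutation $i_j\mapsto s_j$.

Second, let $A_1,\dots,A_n$ be nonempty sets of pairs, with $k$ distinct pairs in all. Let $h$ be the number of classes of the equivalence relation on $[n]$ generated by ``some integer occurs in both $A_j$ and $A_l$''. By \cite[Theorem 1.4]{Fer}, the joint cumulant satisfies
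\begin{equation}\label{eq:F2}
\kappa\Big(\prod_{e\in A_1}B_e,\dots,\prod_{e\in A_n}B_e\Big)=O(N^{-k-h+1}),
\end{equation}
with a constant depending only on $\theta$ and $\sum_j|A_j|$.

Identities between statistics are asserted for all large enough $N$. Implied constants may depend on $\theta$ and on the fixed combinatorial data.

\subsection{Outline of the paper}
Section \ref{sec:diag} defines diagrams and the limiting objects. Section \ref{sec:normal} contains the algebraic part of the proof, and Section \ref{sec:conv} the probabilistic part. Theorems \ref{thm:main} and \ref{thm:sign} are proved in Section \ref{sec:proofs}. Section \ref{sec:patterns} deals with patterns.

\section{Diagrams and limiting objects}\label{sec:diag}

\subsection{Diagrams}
Take a finite set $V$ of \emph{free vertices} and two \emph{anchors} $\la,\ra$. A \emph{port} is a pair $(v,t)$. Its \emph{offset} $t$ is any integer if $v$ is free, while $t\ge1$ if $v=\la$ and $t\le0$ if $v=\ra$. An \emph{edge} is an ordered pair of ports, called its tail and its head.

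A \emph{diagram} $\Gamma=(V,E)$ is a finite set $E$ of edges with distinct tails and distinct heads, in which every free vertex is used. A vertex represents a stretch of consecutive integers, and an edge says that $\sigma$ maps its tail to its head. Translating all offsets at a free vertex does not change the diagram. We normalize them so that the smallest offset used there is $0$. An \emph{isomorphism} is a bijection of free vertices carrying one edge set onto the other. A \emph{subdiagram} is a possibly empty subset of $E$, with the free vertices it uses.

We view $\Gamma$ as a multigraph in which the anchors are merged into a \emph{root}, omitted if unused. Put $\chi(\Gamma)=|V|-|E|$. A connected diagram is called
\begin{itemize}
\item a \emph{tree} if $\chi=1$; it then has neither a root nor a cycle;
\item \emph{critical} if $\chi=0$; it then has either the root and no cycle, or one cycle and no root;
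\item \emph{complex} if $\chi<0$.
\end{itemize}
A diagram with no complex component is \emph{tame}, and then so are its subdiagrams. We write a tame diagram as $\Gamma=\Delta\sqcup\Phi$, where $\Delta$ is the union of the critical components and the \emph{forest} $\Phi$ is the union of the trees.

A \emph{leaf} is a free vertex of degree one. A \emph{cycle} is a connected rootless diagram with all degrees equal to two; loops and double edges are included. It is \emph{pure} if it uses only one port at each vertex. Pure cycles represent cycles of $\sigma$ in the usual sense, and $\cyc\Gamma$ denotes their number in $\Gamma$.

For $A\subseteq E$, let $\rho(A)$ be the number of free vertices all of whose edges lie in $A$. Then
\begin{equation}\label{eq:rho}
\rho(A)\le|A|+\#\{\text{tree components with all their edges in }A\}.
\end{equation}
It suffices to check this in one component. If some vertex $w$, possibly the root, is not counted by $\rho(A)$, send each counted vertex to the first edge of its path to $w$ in a spanning tree. This is an injection into $A$. Otherwise $A$ is the whole component and $\rho(A)=|A|+\chi$.

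\subsection{Statistics attached to a diagram}
Given $x\in[N]^V$, set $x_\la=0$ and $x_\ra=N$, and put the port $(v,t)$ at the integer $x_v+t$. We call $x$ a \emph{placement} if the used ports occupy distinct elements of $[N]$. Each edge $e$ then becomes a pair $e(x)\in[N]^2$. Summing over placements, define
\[O_\Gamma[F]=\sum_xF(x)\prod_{e\in E}B_{e(x)},\qquad J_\Gamma[F]=\sum_xF(x)\prod_{e\in E}b_{e(x)}.\]

A \emph{test function} on $[0,1]^V$ is a linear combination of polynomials multiplied by indicators of sets defined by finitely many comparisons, either between two coordinates or between a coordinate and a constant. If only the first kind is used, it is a \emph{chamber polynomial}. For a test function $f$, set
\[O_\Gamma(f)=O_\Gamma[f(\cdot/N)],\qquad W_\Gamma(f)=N^{-\chi(\Gamma)/2}J_\Gamma[f(\cdot/N)].\]
For tame $\Gamma=\Delta\sqcup\Phi$ we also use the mixed version
\[Z_\Gamma(f)=N^{-\chi(\Gamma)/2}\sum_xf(x/N)\prod_{e\in\Delta}B_{e(x)}\prod_{e\in\Phi}b_{e(x)}.\]
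The coordinates of a placement are distinct, so the values of $f$ on diagonals play no role.

Let $I_v$ denote integration of the variable $\xi_v$ over $[0,1]$. It preserves test functions, chamber polynomials, and chamber polynomials with rational coefficients. For a subdiagram $\Gamma'$, the \emph{marginal} $f_{\Gamma'}$ is obtained by integrating out the vertices not in $\Gamma'$. Put
\[P=\prod_{v\text{ leaf}}(1-I_v).\]
We call $f$ \emph{centered} if $I_vf=0$ for every leaf $v$. Thus $Pf$ is centered, and $f-Pf$ is a sum of functions each of which is independent of some leaf variable.

Finally, let $\varphi$ be a bijection from a subset of $V$ to a subset of $V'$. We write $\langle f,g\rangle_\varphi$ for the integral of $f(\xi)g(\xi')$ over the unit cube, after identifying $\xi'_{\varphi(v)}$ with $\xi_v$ for all $v$ in the domain of $\varphi$.

\subsection{The limit}\label{sec:limit}
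\emph{The Gaussian field.} For trees $K$ and $f\in L^2([0,1]^{V(K)})$, let the $G_K(f)$ be jointly Gaussian, with mean zero and
\begin{equation}\label{eq:cov}
\E\,G_K(f)G_{K'}(g)=\sum_{\varphi:K\simeq K'}\langle Pf,Pg\rangle_\varphi .
\end{equation}
The sum runs over isomorphisms. One can realize $G$ by taking an independent white noise for each isomorphism class and applying it to $|\Aut K|^{1/2}$ times the symmetrization of $Pf$.

A \emph{box} is a product of pairwise disjoint closed subintervals of $(0,1)$. A \emph{simple function} is a linear combination of indicators of boxes. Simple functions are dense in $L^2$. If $\Phi$ is a forest with components $K_1,\dots,K_n$ and $f=f_1\otimes\dots\otimes f_n$ is the indicator of a box, set
\[G_\Phi(f)=G_{K_1}(f_1)\cdots G_{K_n}(f_n),\]
and extend linearly. The proof of Theorem \ref{thm:conv} will show that $\|G_\Phi(f)\|_2\le C\|f\|_2$, so $G_\Phi$ extends to $L^2$ by continuity. Its values lie in the sum of the Wiener chaoses of orders at most $n$. None of this depends on $\theta$.

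\medskip
\emph{The random graph.} For each isomorphism class of cycles $C$, take an independent Poisson process on $[0,1]^{V(C)}$ with constant intensity $\theta^{\cyc C}/|\Aut C|$. Each point gives a copy of $C$, whose vertices are \emph{marked} by the coordinates of the point. Start from the disjoint union of these copies and the two anchors. For every port that is not yet a tail, add an edge from it to the port $0$ of a new vertex. For every port that is not yet a head, add an edge to it from the port $0$ of a new vertex. New vertices get independent uniform marks in $[0,1]$. Repeat this forever, and call the result $\G$. We take $\G$ independent of $G$.

Let $\Delta$ have only critical components. An \emph{embedding} $\iota:\Delta\to\G$ is an injection of free vertices, with a translation of the offsets at each of them, that carries edges to edges. Let $\xi^\iota$ be the vector of marks of the image. An embedding of the cycles of $\Delta$ extends in exactly one way to $\Delta$, and the other vertices get independent uniform marks. So there are finitely many embeddings, and the factorial moment formula for Poisson processes gives
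\begin{equation}\label{eq:mecke}
\E\sum_{\iota:\Delta\to\G}f(\xi^\iota)=\theta^{\cyc\Delta}\int f .
\end{equation}
For a tame diagram $\Gamma=\Delta\sqcup\Phi$ and a test function $f$, we define
\begin{equation}\label{eq:L}
L_\Gamma(f)=\sum_{\iota:\Delta\to\G}G_\Phi\big(f(\xi^\iota,\cdot)\big).
\end{equation}

\section{A normal form for local statistics}\label{sec:normal}

\subsection{Kernels and orders}
A \emph{kernel} is a finite sum of functions $Q(x,N)\one\{x\text{ satisfies }S\}$ of $x\in[N]^V$. Here $S$ is a finite set of constraints, and $Q$ is a polynomial with rational coefficients in the $x_v$, $N$ and $1/N$. The kernel has \emph{degree at most $d$} if all the $Q$ can be taken of total degree at most $d$, with $1/N$ counting for $-1$.

The indicator of a Boolean combination of constraints, such as the set of placements, is a kernel of degree at most $0$. Translating a variable does not raise the degree. Neither does substituting $x_v=x_u+t$, where $u$ may be an anchor. Summing over one variable gives a kernel and raises the degree by at most one. To see this, split according to which lower bound and which upper bound on this variable are the strongest, and whether they are compatible. It remains to sum a polynomial over an interval.

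For $\alpha\in\frac12\Z$, a \emph{term of order $\alpha$} is a statistic $J_\Gamma[F]$, where $F$ is a kernel of degree at most $\alpha-\chi(\Gamma)/2$. A statistic is \emph{negligible} if, for each $\theta$, it vanishes with probability $1-O(1/N)$. Let $\F_\alpha$ be the $\Q$-vector space spanned by the terms of order $\alpha$ and the negligible statistics. These spaces increase with $\alpha$.

\begin{lemma}\label{lem:delete}
In a term $J_\Gamma[F]$ of order $\alpha$, replace $b_{e(x)}$ by $1/N$ for all $e$ in a set $A$. The result is a term of order $\alpha+(\rho(A)-|A|)/2$ on the diagram $\Gamma\setminus A$.
\end{lemma}
\begin{proof}
Multiply $F$ by $N^{-|A|}$ and by the indicator of the placements of $\Gamma$. Sum over the $\rho(A)$ vertices that disappear, and renormalize the offsets. The degree bound increases by $\rho(A)-|A|$, and $\chi$ decreases by the same amount.
\end{proof}

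\begin{lemma}\label{lem:algebra}
The union of the $\F_\alpha$ is an algebra that contains all rational local statistics.
\end{lemma}
\begin{proof}
Consider the sums $\sum_{(i,s)\in[N]^{2p}}F(i,s)\prod_jB_{i_j,s_j}$ with $F$ a kernel. Their span is an algebra containing the rational local statistics and all $O_\Gamma[F]$. Split such a sum according to the equalities among its $2p$ variables. Remove repeated factors, and discard the parts in which two distinct pairs have the same tail or the same head, since they vanish. Each remaining part is some $O_\Gamma[F]$ with all offsets $0$. So this algebra is spanned by the $O_\Gamma[F]$. By expanding $B=b+1/N$ or $b=B-1/N$ and summing out unused vertices, we see that it is also spanned by the $J_\Gamma[F]$. Finally, negligible statistics form an ideal.
\end{proof}

\subsection{Three rewriting rules}
\begin{lemma}\label{lem:rules}
Let $J=J_\Gamma[F]$ be a term of order $\alpha$.
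\begin{enumerate}
\item[(a)] If $\chi(\Gamma)\not\equiv2\alpha\pmod2$, then $J\in\F_{\alpha-1/2}$. Otherwise there is a rational chamber polynomial $f$ with $J-N^\alpha W_\Gamma(f)\in\F_{\alpha-1/2}$.
\item[(b)] If $\Gamma$ is not tame, then $J$ is the sum of a negligible statistic and of terms of order $\alpha$ with fewer edges.
\item[(c)] If $F$ does not depend on $x_v$ for some leaf $v$, then $J$ is a sum of terms of order $\alpha-1/2$ and of terms of order $\alpha$ with fewer edges. If $\Gamma$ is a tree, only terms of order $\alpha-1/2$ are needed.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Degrees are integers, so we may assume that $d=\alpha-\chi(\Gamma)/2$ is one. Fix a large $D$. Call $x$ \emph{separated} if its coordinates are at distance more than $D$ from each other and from $0$ and $N$. On the separated $x$ with a given ordering, each constraint appearing in $F$ is always true or always false. There $F$ is a single polynomial, whose homogeneous part of degree $d$ has the form $N^df(x/N)$. This defines $f$.

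The difference $F-N^df(\cdot/N)$ is a kernel of degree at most $d-1$, plus a kernel of degree at most $d$ supported on the non-separated $x$. The first part gives a term of order $\alpha-1$. Each non-separated $x$ satisfies one of finitely many equations $x_v=x_u+t$, with $v$ free and $u\ne v$. Split the second part according to the first equation that holds, and move each port $(v,t')$ to $(u,t+t')$. If two used ports collide, or an offset at an anchor becomes illegal, this piece contains no placement. Otherwise we get a diagram with one free vertex fewer, and so a term of order $\alpha-1/2$.

(b) Let $K$ be a complex component. By \eqref{eq:F1}, $\E\,O_K(1)=O(N^{\chi(K)})=O(1/N)$. Hence the statistic obtained from $J$ by replacing $b$ with $B$ on the edges of $K$ is negligible. Expand it using $B=b+1/N$. We get $J$ plus the terms of Lemma \ref{lem:delete} for the nonempty sets $A$ of edges of $K$. These have order $\alpha$ by \eqref{eq:rho}.

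(c) Say that $v$ carries the head of its edge $e$; the other case is symmetric. Fix the other coordinates. The allowed values of $x_v$ are the elements of $[N]$ not occupied by another used port. Since $\sum_sb_{i,s}=0$, we have
\[J=-\sum_\pi J_{\Gamma_\pi}[F].\]
Here $\pi$ runs over the other used ports, and $\Gamma_\pi$ is obtained by moving the head of $e$ to $\pi$ and removing $v$. We have $\chi(\Gamma_\pi)=\chi(\Gamma)-1$. If $\pi$ is not a head in $\Gamma$, then $\Gamma_\pi$ is a diagram and we get a term of order $\alpha-1/2$.

If $\pi$ is the head of $e'$, use the identity
\[b_{i,s}b_{i',s}=-\frac{b_{i,s}}N-\frac{b_{i',s}}N-\frac1{N^2}\qquad(i\ne i'),\]
which restates $B_{i,s}B_{i',s}=0$. It deletes $A=\{e'\}$, $\{e\}$ or $\{e,e'\}$ from $\Gamma_\pi$, and each deletion leaves a diagram. The proofs of Lemma \ref{lem:delete} and of \eqref{eq:rho} apply to $\Gamma_\pi$ unchanged. Since $A$ lies in one component, $\rho(A)\le|A|+1$, so the three terms have order $\alpha$. If $\Gamma$ is a tree, then $\Gamma_\pi$ is connected with $\chi=0$. In that case $\rho(A)\le|A|$ and they have order $\alpha-1/2$.
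\end{proof}

\subsection{The normal form}
A \emph{reduced family} is a finite family $(f_\Gamma)$ of chamber polynomials, indexed by pairwise non-isomorphic nonempty tame diagrams, in which each $f_\Gamma$ is centered and invariant under $\Aut\Gamma$.

\begin{proposition}\label{prop:normal}
Every $U\in\F_\alpha$ can be written as
\begin{equation}\label{eq:normal}
U=N^\alpha\Big(\lambda+\sum_\Gamma W_\Gamma(f_\Gamma)\Big)+U',\qquad U'\in\F_{\alpha-1/2}.
\end{equation}
Here $(f_\Gamma)$ is a reduced family with rational coefficients and $\chi(\Gamma)\equiv2\alpha\pmod 2$. The constant $\lambda$ is rational, and is zero unless $\alpha\in\Z$.
\end{proposition}
\begin{proof}
By linearity it suffices to treat one term, and we use induction on its number of edges. The empty diagram gives $\lambda$, by rule (a). If $\Gamma$ is not tame, apply rule (b). Otherwise rule (a) reduces us to $N^\alpha W_\Gamma(f)$. Rule (c) and the induction hypothesis deal with $f-Pf$. Finally, averaging $Pf$ over $\Aut\Gamma$ keeps it centered and does not change $W_\Gamma(Pf)$.
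\end{proof}

Every step of this procedure is effective, and none involves $\theta$.

\section{Convergence of diagram statistics}\label{sec:conv}

\subsection{Joint moments}
Consider a list of pairs in $[N]^2$, viewed as directed edges on $[N]$. A pair is \emph{lonely} if it occurs once, no other pair has the same tail or the same head, and it lies on no directed cycle. When $\theta=1$ we drop the last condition.

\begin{lemma}\label{lem:moment}
For a list $e_1,\dots,e_n$ with $k$ distinct pairs, $q$ of which are lonely,
\[\E\,b_{e_1}\cdots b_{e_n}=O(N^{-k-\lceil q/2\rceil}).\]
This expectation is a rational function of $N$ that depends only on the equalities among the entries.
\end{lemma}
\begin{proof}
The last assertion follows from \eqref{eq:F1}. For $j\ge1$ we have $b_e^j=O(1)B_e+O(1/N)$ with deterministic coefficients. Expand the non-lonely factors in this way. A set $A$ of non-lonely pairs gets a coefficient $O(N^{-(k-q-|A|)})$, and we may assume that $A$ is a partial permutation. Adding lonely pairs keeps it a partial permutation and does not change the numerator in \eqref{eq:F1}. Thus, with $z=|A|+1-\theta$,
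\[\E\prod_{e\in A}B_e\prod_{e\text{ lonely}}b_e
=O(N^{-|A|-q})\sum_{t=0}^q(-1)^{q-t}\binom qt\prod_{u=0}^{t-1}\Big(1-\frac{z+u}N\Big)^{-1}.\]
In the logarithm of the last product, the coefficient of $N^{-j}$, for $j\ge1$, is a polynomial in $t$ of degree $j+1\le2j$. So in the product itself this coefficient has degree at most $2j$. The alternating sum kills it when $2j<q$, and is therefore $O(N^{-\lceil q/2\rceil})$.
\end{proof}

\subsection{Second moments}
Given placements of several diagrams, their \emph{overlap} records which used ports lie at the same integer. Link two vertices when they carry such ports, and identify the copies of each anchor. This divides the vertices into \emph{classes}, inside which relative positions are fixed. For large $N$, the anchors $\la$ and $\ra$ lie in different classes.

There are finitely many overlaps. If an overlap has $w$ classes without an anchor, the placements realizing it are parametrized by all but $O(N^{w-1})$ elements of $[N]^w$. The \emph{glued graph} has the classes as vertices, with the anchored classes merged into a root, and the distinct pairs as edges.

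\begin{lemma}\label{lem:second}
Let $\Gamma=(V,E)$ and $\Gamma'=(V',E')$ be any diagrams.
\begin{enumerate}
\item[(a)] For every function $F$ on placements,
\[\E\,J_\Gamma[F]^2\le C_\Gamma N^{\chi(\Gamma)}\Big(N^{-|V|}\sum_xF(x)^2+N^{-1/2}\max_xF(x)^2\Big).\]
\item[(b)] There are constants $c_\varphi$, indexed by the partial bijections from $V$ to $V'$, such that for all test functions
\[\E\,W_\Gamma(f)W_{\Gamma'}(g)\longrightarrow\sum_\varphi c_\varphi\langle f,g\rangle_\varphi .\]
\item[(c)] Suppose that $\theta=1$ or that both diagrams are trees. If $f$ and $g$ are centered, this limit equals $\sum_{\varphi:\Gamma\simeq\Gamma'}\langle f,g\rangle_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an overlap of $\Gamma$ and $\Gamma'$. A free vertex is \emph{alone} if its class is a singleton, and an edge is \emph{single} if its pair occurs once. Let $u$, $s$ and $q$ be the numbers of alone vertices, single edges and lonely edges. The number $k$ of distinct pairs and the number $w$ of unanchored classes satisfy
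\begin{equation}\label{eq:count}
k=\tfrac12(|E|+|E'|+s),\qquad w\le\tfrac12(|V|+|V'|+u).
\end{equation}
Equality holds on the right exactly when every free vertex that is not alone forms a class with just one free vertex of the other diagram. By Lemma \ref{lem:moment}, for bounded weights the overlap contributes
\[O(N^{w-k-q/2})=O\big(N^{(\chi(\Gamma)+\chi(\Gamma'))/2}\,N^{(u-s-q)/2}\big)\]
to $\E J_\Gamma J_{\Gamma'}$.

We claim that $u\le s+q$. Let each alone vertex share a unit charge equally among its edge ends. Only single edges receive charge, and they are of three kinds.
\begin{enumerate}
\item[1.] A lonely edge receives at most $2$.
\item[2.] An edge with the same tail or the same head as another edge has an end that is not alone. It receives at most $1$.
\item[3.] Any other single edge lies on a directed cycle, so neither of its ends is an alone leaf. It receives at most $\frac12+\frac12$. This kind does not occur if $\theta=1$.
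\end{enumerate}
This proves the claim. Call the overlap \emph{leading} if $u=s+q$ and equality holds in \eqref{eq:count}. All other overlaps lose a factor $N^{-1/2}$.

A leading overlap matches vertices by a partial bijection $\varphi$, with $x'_{\varphi(v)}-x_v$ fixed. Its contribution to (b) is a convergent factor times a Riemann sum for $\langle f,g\rangle_\varphi$. This proves (b). For (a), the expectation attached to a leading overlap is $O(N^{\chi(\Gamma)-w})$, and each placement has $O(N^{w-|V|})$ partners. The bound follows from $2|F(x)F(x')|\le F(x)^2+F(x')^2$.

For (c), note that $\langle f,g\rangle_\varphi=0$ if some leaf is alone. So consider a leading overlap with no alone leaf. An edge of the first kind would receive at most $1$, and an edge of the second kind at most $\frac12$. Since $u=s+q$, there are no such edges. For the same reason, an edge of the third kind has both ends alone and of degree two. Its neighbors are then single too, and following them gives a cycle in $\Gamma$ or $\Gamma'$. Under either hypothesis we conclude that $s=0$. Hence $u=0$, and $\varphi$ is an isomorphism. Conversely, each isomorphism gives one leading overlap, and for it $\E\prod_eb_{e(x)}^2\sim N^{-|E|}$.
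\end{proof}

By (a), a term of order $\alpha$ has $L^2$ norm $O(N^\alpha)$. In particular $U/N^\alpha$ is bounded in probability for every $U\in\F_\alpha$.

We also get two expansions. Write $B=b+1/N$ in $O_\Gamma(f)$ or $Z_\Gamma(f)$, and sum over the vertices that disappear. The resulting Riemann sums are bounded. They differ from the marginals of $f$ by $O(1/N)$, except on a fraction $O(1/N)$ of the placements. So (a) gives, with errors measured in $L^2$,
\begin{align}
O_\Gamma(f)&=\sum_{\Gamma'\subseteq\Gamma}N^{\chi(\Gamma)-\chi(\Gamma')/2}\big(W_{\Gamma'}(f_{\Gamma'})+o(1)\big),\label{eq:expO}\\
Z_{\Delta\sqcup\Phi}(f)&=\sum_{\Delta'\subseteq\Delta,\ \chi(\Delta')=0}W_{\Delta'\sqcup\Phi}(f_{\Delta'\sqcup\Phi})+o(1).\label{eq:expZ}
\end{align}
For $\Gamma'=\emptyset$, the error in \eqref{eq:expO} is $O(1/N)$.

\subsection{Joint convergence}
\begin{theorem}\label{thm:conv}
For any finite collection of tame diagrams and test functions, the variables $Z_\Gamma(f)$ converge jointly in distribution to the $L_\Gamma(f)$. Their joint moments of orders one and two converge as well.
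\end{theorem}
\begin{proof}
\emph{Step 1: cumulants for connected diagrams.} Let $K_1,\dots,K_n$ be connected and tame, with $n\ge2$, and fix placements. The bound \eqref{eq:F2} remains true if some factors $B$ are replaced by $b$. Indeed, expand $b=B-1/N$. Dropping $j$ factors costs $N^{-j}$, lowers $k$ by at most $j$, and does not lower $h$. If a product becomes empty, the cumulant is zero.

The glued graph $H$ has at most $h$ components. Hence, for bounded weights, an overlap contributes $O(N^\beta)$ to the unnormalized cumulant, where
\[\beta=1+\sum_{H'\text{ component of }H}(\chi(H')-1)\le1.\]
The edges of one $K_j$ stay distinct in $H$. So if some $K_j$ is critical, its component contains the root or a cycle, and $\beta\le0$. If exactly $t$ of the $K_j$ are trees, we obtain
\begin{equation}\label{eq:cum}
\kappa\big(Z_{K_1}(f_1),\dots,Z_{K_n}(f_n)\big)=
\begin{cases}O(N^{1-n/2})&\text{if }t=n,\\ O(N^{-t/2})&\text{if }t<n.\end{cases}
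\end{equation}

\emph{Step 2: trees.} For a tree $K$ we have $Z_K=W_K$. All its edges are lonely, so $\E W_K(f)=O(N^{-1/2})$ by Lemma \ref{lem:moment}. If $g$ is independent of a leaf variable, then $W_K(g)\to0$ in $L^2$. For rational polynomials this is Lemma \ref{lem:rules}(c), and for test functions it follows by density from Lemma \ref{lem:second}(a). Hence $W_K(f)-W_K(Pf)\to0$ in $L^2$. By Lemma \ref{lem:second}(c), the covariances tend to \eqref{eq:cov}.

\emph{Step 3: critical diagrams.} Let $K_1,\dots,K_n$ be connected and critical, so that $Z_{K_j}=O_{K_j}$. Split $\E\prod_jO_{K_j}(f_j)$ by overlaps. An overlap contributes zero unless its glued graph $H$ is a diagram. All components of $H$ have $\chi\le0$, and if one is complex the contribution is $O(1/N)$. Otherwise each $K_j$ is copied faithfully in $H$, since merging two of its vertices, or a free vertex with the root, would create a complex component. By \eqref{eq:F1}, the contribution then tends to $\theta^{\cyc H}\int\prod_jf_j$.

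The limit is therefore a sum over diagrams $H$ with critical components, covered by copies of $K_1,\dots,K_n$. Every such covered diagram comes from exactly one overlap. Indeed, two copies that share a free vertex both contain the cycle or root of its component and the path leading there, so they share a port at this vertex. Now split $\prod_jL_{K_j}(f_j)$ according to the union of the $n$ embedded copies, and apply \eqref{eq:mecke}. We get the same sum.

With \eqref{eq:cum} and Step 2, this shows that for connected diagrams all joint cumulants of the $Z_K(f)$ tend to those of the $L_K(f)$. Each $L_K(f)$ is Gaussian, bounded, or dominated by a multiple of a Poisson variable. Their joint law is thus determined by its moments, and we have convergence in distribution and of all moments.

\emph{Step 4: general tame diagrams.} If $f$ is the indicator of a box, then for large $N$ every $x$ with $x/N$ in the box is a placement. So $Z_\Gamma(f)$ factors over the components of $\Gamma$. The same is true of $L_\Gamma(f)$, because the sides of the box are disjoint. This proves the theorem for simple functions.

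By \eqref{eq:expZ} and Lemma \ref{lem:second}(a), every test function satisfies
\begin{equation}\label{eq:Zbound}
\limsup_N\|Z_\Gamma(f)\|_2\le C\|f\|_2 .
\end{equation}
Hence $\|L_\Gamma(f)\|_2\le C\|f\|_2$ for simple $f$. For forests, this is the bound needed to define $G_\Phi$. Now let simple functions $f_n$ tend to $f$ in $L^2$. Then $L_\Gamma(f_n)$ is Cauchy in $L^2$. Its limit is $L_\Gamma(f)$, because \eqref{eq:mecke} gives $\E|L_\Gamma(f-f_n)|\le C\|f-f_n\|_2$. The theorem follows from \eqref{eq:Zbound} applied to $f-f_n$, by the usual approximation argument \cite[Theorem 3.2]{Bil}.
\end{proof}

\section{Proofs of the general theorems}\label{sec:proofs}

\subsection{Non-degeneracy}
\begin{proposition}\label{prop:nondeg}
Let $(f_\Gamma)$ be a reduced family with real coefficients. There are finitely many tame diagrams $\Gamma$ and chamber polynomials $g_\Gamma$, not depending on $\theta$, such that
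\[\sum W_\Gamma(f_\Gamma)=\sum Z_\Gamma(g_\Gamma)+o(1)\quad\text{in }L^2.\]
If some $f_\Gamma$ is nonzero, the limit $L=\sum L_\Gamma(g_\Gamma)$ is non-constant for every $\theta$.
\end{proposition}
\begin{proof}
The relation \eqref{eq:expZ} is unitriangular with respect to the number of edges. Inverting it gives the $g_\Gamma$. This inversion preserves $\chi$ and the rationality of the coefficients.

Let $\theta=1$. Lemma \ref{lem:second}(c), applied also with $\Gamma'=\emptyset$, and Theorem \ref{thm:conv} give
\[\E L=0,\qquad \E L^2=\sum_\Gamma|\Aut\Gamma|\,\|f_\Gamma\|_2^2>0 .\]
For general $\theta$, the variable $L$ is the same function of $G$, of the root component of $\G$, and of the components with finitely many given cycle types. Changing $\theta$ only multiplies finitely many finite Poisson intensities by positive constants. The resulting laws are mutually absolutely continuous, so $L$ remains non-constant.
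\end{proof}

\begin{corollary}\label{cor:descent}
Let $U\in\F_\alpha$. There are finitely many tame $\Gamma$ and rational chamber polynomials $g_\Gamma$ such that $N^\alpha Z_\Gamma(g_\Gamma)\in\F_\alpha$ and
\[U/N^\alpha-\sum Z_\Gamma(g_\Gamma)\longrightarrow0\quad\text{in probability}.\]
If $U/N^\alpha\to0$ in probability, then $U\in\F_{\alpha-1/2}$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:nondeg} to \eqref{eq:normal}, and let the empty diagram carry $\lambda$. All diagrams obtained have $\chi\equiv2\alpha\pmod2$. Expanding $B=b+1/N$ on the critical components shows that $N^\alpha Z_\Gamma(g_\Gamma)\in\F_\alpha$, by Lemma \ref{lem:delete} and \eqref{eq:rho}. If the limit is zero, then all $f_\Gamma$ vanish, and so does $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $T$ be rational. By Lemma \ref{lem:algebra}, it lies in some $\F_\beta$ with $\beta\ge0$. Apply Proposition \ref{prop:normal} at the orders $\alpha=\beta,\beta-\frac12,\dots,0$ in turn. At each order, add $\lambda N^\alpha$ to a polynomial $m$, initially zero. Stop if the reduced family is nonzero, and otherwise continue with $U'$.

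If we stop at order $\alpha$, then $(T-m(N))/N^\alpha-\sum W_\Gamma(f_\Gamma)$ tends to $0$ in probability. Theorem \ref{thm:conv} and Proposition \ref{prop:nondeg} give (ii).

If we never stop, then $T-m(N)\in\F_{-1/2}$. Outside an event of probability $O(1/N)$, it equals a variable with second moment $O(1/N)$. But its values are rational numbers with a fixed denominator. Chebyshev's inequality gives (i).

A general $T$ is a sum $\sum_ka_kT_k$, where the $T_k$ are rational and the real numbers $a_k$ are linearly independent over $\Q$. Take $m=\sum_ka_km_k$. If every $T_k$ satisfies (i), so does $T$. Otherwise let $\alpha$ be the largest of their exponents. Only the $T_k$ with this exponent matter at scale $N^\alpha$. Their reduced families $f^{(k)}$ are nonzero and rational, so $\sum_ka_kf^{(k)}$ is a nonzero reduced family. Proposition \ref{prop:nondeg} gives (ii) again.

Joint convergence follows from Theorem \ref{thm:conv}. The procedure above is effective and does not involve $\theta$. \qed

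\subsection{Proof of Theorem \ref{thm:sign}}
There are countably many variables $Z_\Gamma(g)$ with $g$ a rational chamber polynomial. By Skorokhod's theorem, we can put the permutations of all sizes, $G$ and $\G$ on one probability space so that all of them converge almost surely. By Corollary \ref{cor:descent}, for each $U\in\F_\alpha$ the ratio $U/N^\alpha$ then converges in probability to a finite sum $\sum L_\Gamma(g_\Gamma)$. It suffices to prove that $\sgn T$ converges in probability for each rational local statistic $T$. We may assume that $T$ is integer-valued.

For $R\ge1$, let $\C_R$ be the finite set of cycle types with at most $R$ edges and with offsets at most $R$. Let $\nu=(\nu_C)_{C\in\C_R}$ count the cycles of these types in $\G$. Let $\G_R$ consist of these cycles, together with the edges of the first $R$ generations that descend from them or from the anchors using only offsets in $[-R,R]$. It is a finite diagram $\Delta_\nu$ with critical components, determined by $\nu$ up to isomorphism.

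A \emph{cylinder of level $R$} is an event $\cyl$ that prescribes the value $n$ of $\nu$ and, up to isomorphism, the ordering $\prec$ of the marks of $\G_R$. The cylinders of level $R$ form a countable partition, which gets finer as $R$ grows.

\begin{lemma}\label{lem:atoms}
Let $L=\sum L_\Gamma(g_\Gamma)$ be a finite sum, where the $g_\Gamma$ are chamber polynomials. If $R$ is large enough, then on each cylinder of level $R$, either $L=0$ almost surely or $L\ne0$ almost surely.
\end{lemma}
\begin{proof}
Choose $R$ so that all embeddings involved in $L$ have their image in $\G_R$. Given $\G$, the variable $L$ lies in a finite sum of Wiener chaoses. Such a variable is constant or has a density \cite{Shi}. So $\{L=0\}$ coincides almost surely with $\{\E[L^2\mid\G]=0\}$.

By Theorem \ref{thm:conv} and Lemma \ref{lem:second}(b), $\E[L^2\mid\G]$ is a linear combination of integrals $\langle g_\Gamma(\xi^\iota,\cdot),g_{\Gamma'}(\xi^{\iota'},\cdot)\rangle_\varphi$. On a cylinder it is therefore a polynomial in the sorted marks of $\G_R$. These marks have a density, so the polynomial is identically zero or almost surely nonzero.
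\end{proof}

\begin{lemma}\label{lem:conditional}
Let $U\in\F_\alpha$, and suppose that the limit $L$ of $U/N^\alpha$ vanishes almost surely on a cylinder $\cyl$. Then there is $U'\in\F_{\alpha-1/2}$ with $\P(\cyl\cap\{U\ne U'\})\to0$.
\end{lemma}
\begin{proof}
Let $\cyl$ have data $(R,n,\prec)$. Put $\Lambda=O_{\Delta_n}(\one_\prec)$, where $\one_\prec$ is the indicator of the ordering. This is one of the variables $Z_\Gamma(g)$; call its limit $\Lambda_\infty$. If $\nu=n$, every embedding of $\Delta_n$ has image $\G_R$, so $\Lambda_\infty=\one_\cyl$. If $\nu_C<n_C$ for some $C$, then $\Lambda_\infty=0$. With the componentwise order, we get
\begin{equation}\label{eq:vanish}
\Lambda_\infty L=0\quad\text{almost surely on }\{\nu\le n\}.
\end{equation}
Consider the event
\[\cyl_N=\{\Lambda=1,\ \text{and }O_C(1)=n_C|\Aut C|\text{ for all }C\in\C_R\}.\]
The variables involved are integers and converge almost surely, so $\one_{\cyl_N}\to\one_\cyl$.

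By Lemma \ref{lem:algebra}, $\Lambda U$ lies in some $\F_\beta$. Since $\Lambda U/N^\alpha\to\Lambda_\infty L$, repeated use of Corollary \ref{cor:descent} shows that $\Lambda U\in\F_\alpha$. Let $(g_\Gamma)$ be given by that corollary for $\Lambda U$, so that $\Lambda_\infty L=\sum L_\Gamma(g_\Gamma)$. Let the vector $n(\Gamma)$ count the cycles of $\Gamma$ of each type in $\C_R$, and put
\[L^{(k)}=\sum_{n(\Gamma)=k}L_\Gamma(g_\Gamma).\]

Call a component of $\G$ \emph{visible} if it has a cycle with type in $\C_R$. Given $\nu$, the visible components are independent, with laws depending only on their types. They are also independent of $G$ and of the other components. Moreover, $L^{(k)}$ is a sum over all choices of $k_C$ visible components of each type $C$. Its summand is a fixed function of the chosen components, of $G$ and of the components that are not visible. This has two consequences. First, $L^{(k)}=0$ unless $\nu\ge k$. Second, if $L^{(k)}$ vanishes almost surely on $\{\nu=k\}$, where there is a single summand, then it vanishes almost surely. Induction on $\sum_Ck_C$ and \eqref{eq:vanish} now give $L^{(k)}=0$ for all $k\le n$.

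Define
\[U'=\Lambda U-N^\alpha\sum_{n(\Gamma)\not\le n}Z_\Gamma(g_\Gamma).\]
Then $U'\in\F_\alpha$ and $U'/N^\alpha\to0$, so $U'\in\F_{\alpha-1/2}$. On $\cyl_N$ we have $\Lambda=1$, and each subtracted variable vanishes, because its factors $B$ require more cycles of some type than $\sigma$ has. Thus $U'=U$ on $\cyl_N$.
\end{proof}

To finish, we prove the following by induction on $\alpha$. \emph{If $\cyl$ is a cylinder and some $U\in\F_\alpha$ satisfies $\P(\cyl\cap\{T\ne U\})\to0$, then $\one_\cyl\sgn T$ converges in probability.}

If $\alpha<0$, then $U\to0$. As $T$ is an integer, the limit is $0$. If $\alpha\ge0$, let $L$ be the limit of $U/N^\alpha$, and split $\cyl$ into countably many cylinders as in Lemma \ref{lem:atoms}. On those where $L\ne0$, the sign of $T$ tends to $\sgn L$. On each of the others, Lemma \ref{lem:conditional} and the induction hypothesis apply. This proves the statement. Taking $U=T$ on each cylinder of level $1$ proves the theorem. \qed

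\section{Generalized patterns}\label{sec:patterns}

\subsection{Bivincular patterns}
We prove Theorem \ref{thm:biv}. The graph of the pattern is a diagram $\Gamma$, in which the elements of a block are consecutive ports. The blocks containing $0$ belong to $\la$, and those containing $p+1$ belong to $\ra$. There are $a$ free position blocks and $a'$ free value blocks, so $\chi(\Gamma)=c$.

By \eqref{eq:F1}, the expected number of ways to find the points of a component $K$ in $\sigma$ is $O(N^{\chi(K)})$. This proves (i). From now on $\Gamma=\Delta\sqcup\Phi$ is tame. Write $\xi_j$ and $\eta_l$ for the variables of the free position and value blocks, and put
\[f=\one\{\xi_1<\dots<\xi_a\}\,\one\{\eta_1<\dots<\eta_{a'}\}.\]
The occurrences missed by $O_\Gamma(f)$ are those in which a position equals a value, with at least one of the two in a free block. This removes one degree of freedom, so
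\[\E|O-O_\Gamma(f)|=O(N^{c-1}).\]

\medskip
\emph{The Gaussian case.} If $\Gamma$ is a forest, \eqref{eq:expO} and Theorem \ref{thm:conv} show that the variable in (ii) converges to
\begin{equation}\label{eq:gausslimit}
\sum_{K\subseteq\Gamma,\ K\text{ a tree}}G_K(f_K).
\end{equation}
Its variance is given by \eqref{eq:cov} and does not depend on $\theta$. Non-isomorphic trees contribute independently. So it suffices to find one isomorphism class whose contribution is nonzero.

Start with the trees that have one edge. The marginal of $\one\{\xi_1<\dots<\xi_a\}$ in $\xi_j$ is
\[g_j(\xi)=\frac{\xi^{j-1}(1-\xi)^{a-j}}{(j-1)!\,(a-j)!}.\]
These polynomials are linearly independent and have a constant sum. Hence, up to scaling, the only linear relation among the $\tilde g_j=g_j-\int g_j$ is $\sum_j\tilde g_j=0$. Define $\tilde h_l$ in the same way for the values. Let $M_{jl}$ be the number of edges between position block $j$ and value block $l$. It is $0$ or $1$, as $\Gamma$ is a forest. The variance contributed by the one-edge trees is
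\[\Big\|\sum_{j,l}M_{jl}\,\tilde g_j\otimes\tilde h_l\Big\|_2^2 .\]
This vanishes only if $M_{jl}=y_j+z_l$ for some vectors $y,z$. As $M$ takes at most two values, $y$ or $z$ is then constant. As $M$ has no zero row or column, all its entries equal $1$. A complete bipartite graph is a forest only if $a=1$ or $a'=1$.

It remains to treat this case, say with $a=1$. Then $\Gamma$ is a star with $p\ge2$ leaves and no nontrivial automorphism, and $f=\one\{\eta_1<\dots<\eta_p\}$. The tree $K=\Gamma$ contributes $\|Pf\|_2^2$. Suppose that $Pf=0$. Then $f$ is almost everywhere a sum of functions that each omit some $\eta_j$. So its alternating sum over $\prod_j\{\eta_j,\eta_j'\}$ vanishes for almost all $\eta,\eta'$. But on the open set
\[\eta_2',\dots,\eta_p'<\eta_1<\dots<\eta_p<\eta_1',\]
exactly one of these $2^p$ points is increasing. This contradiction proves (ii). For dashed patterns, the argument gives a short new proof of the positivity conjectured in \cite{Fer} and established in \cite{Hof}.

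\medskip
\emph{The critical case.} Let $\Delta\ne\emptyset$. The subdiagrams of $\Gamma$ with $\chi=0$ all lie in $\Delta$. Comparing \eqref{eq:expO} for $\Gamma$ and for $\Delta$ gives $N^{-c}O_\Gamma(f)-O_\Delta(f_\Delta)\to0$ in $L^2$. Hence $O/N^c$ converges to
\begin{equation}\label{eq:critlimit}
L=\sum_{\iota:\Delta\to\G}f_\Delta(\xi^\iota).
\end{equation}

The mean of $L$ is positive. If $\Delta$ contains a cycle, then $L=0$ with positive probability, so $L$ is non-constant. Otherwise $\Delta$ is the root component, and $L$ is $f_\Delta$ evaluated at a uniform point. Suppose that $f_\Delta$ is constant. Then so are its one-dimensional marginals. Now $\Delta$ has a free vertex, say a value block, and this forces $a'=1$. Every rootless component contains a free value block, so $\Gamma=\Delta$. The same argument for positions then gives $a\le1$. Thus $p=a+a'\le2$.

Finally, let $g$ be the indicator that the blocks of $\Delta$ are in the prescribed orders. It equals $\one\{f_\Delta>0\}$ almost everywhere. Outside an event of probability $O(1/N)$, $O>0$ implies $O_\Delta(g)\ge1$. Therefore
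\[\limsup\P(O>0)\le\P(L_\Delta(g)\ge1)=\P(L>0)\le\liminf\P(O>0).\]
This completes the proof of Theorem \ref{thm:biv}. \qed

\begin{example}
The pattern $(123,\{1\},\{1\})$ is F\'eray's example from Section \ref{sec:ex}. Its graph is a double edge plus an isolated edge. For every $\theta$,
\[O/N\longrightarrow\sum_{(\xi,\eta)\in\Pi}(1-\xi)(1-\eta),\]
where $\Pi$ is a Poisson process of intensity $1$ on the unit square. The pattern is avoided with limiting probability $e^{-1}$.

Next, replace each point of a classical pattern $\pi$ by two increasing points that are adjacent in position and in value. The resulting pattern is avoided with limiting probability $e^{-1}\sum_{n\ge0}\mathrm{av}_n(\pi)/n!^2$, where $\mathrm{av}_n(\pi)$ counts the $\pi$-avoiding permutations of size $n$.
\end{example}

\subsection{Conclusion: beyond local statistics}
Mesh patterns \cite{BrC} generalize bivincular patterns by requiring certain rectangles to be empty. Their counts are not local in general, and Theorem \ref{thm:main} fails for them.

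Fix integers $2\le r<h$. Let $M$ count the tuples $i_0<\dots<i_r<j_0<\dots<j_h$ along which $\sigma$ is increasing, such that $\sigma(i_k)=\sigma(i_0)+k$ for all $k$, and such that no $l$ with $i_0<l<i_r$ has $\sigma(j_0)<\sigma(l)<\sigma(j_h)$. This is the number of occurrences of a single mesh pattern.

\begin{proposition}\label{prop:mesh}
For uniform $\sigma$, the variable $M/N^{1+h/r}$ converges in distribution to a positive stable law of index $r/h$.
\end{proposition}
\begin{proof}
Call $i_0<\dots<i_r$ a \emph{run} if $\sigma(i_k)=\sigma(i_0)+k$ for all $k$. Put $w=i_r-i_0$, and give the run the coordinates
\[(\xi,\eta,t)=\big(i_0/N,\ \sigma(i_0)/N,\ w/N^{1-1/r}\big).\]
For given $i_0$, $\sigma(i_0)$ and $w$, there are $\binom{w-1}{r-1}$ candidates, each present with probability asymptotic to $N^{-r-1}$. A cluster of distinct overlapping runs with bounded $t$ has at least $r+2$ consecutive values in a window of length $O(N^{1-1/r})$. The expected number of such clusters of a given size is $O(N^{-1/r})$. So only disjoint runs contribute to the limiting factorial moments. The runs therefore converge to a Poisson process $\Pi$ on $[0,1]^2\times[0,\infty)$ of intensity $t^{r-1}/(r-1)!$.

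Condition on one run with $w\ge2r$. The remaining values are uniformly arranged. Let $Y$ be the number of ways to complete the run into an occurrence. A completion is determined by its set of $h+1$ values. Given the smallest value and the range $d$, there are $\binom{d-1}{h-1}$ such sets. The other values in this range must avoid $w-r$ positions, so a set succeeds with probability $O(e^{-dw/(2N)})$. If $t$ stays in a compact subset of $(0,\infty)$ and $dw/N$ is bounded, a set above the run succeeds with probability $e^{-dw/N}(1-\xi)^{h+1}/(h+1)!+o(1)$. Summing gives $\E Y=O(N^{1+h/r}t^{-h})$ and, uniformly for such $t$,
\[\frac{\E Y}{N^{1+h/r}}=\psi(\xi,\eta,t)+o(1),\qquad\psi=\frac{(1-\xi)^{h+1}(1-\eta)}{(h+1)!\,t^h}.\]

In $\E Y^2$, the same computation shows that pairs of sets with disjoint ranges contribute $N^{2+2h/r}(\psi^2+o(1))$. Pairs with intersecting ranges contribute
\[O\Big(N\sum_dd^{2h}e^{-dw/(2N)}\Big)=O\big(N^{2+2h/r}/w\big).\]
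Thus $Y/N^{1+h/r}-\psi\to0$ in probability, uniformly for $t\in[\varepsilon,1/\varepsilon]$.

Runs with $t<\varepsilon$ exist with probability $O(\varepsilon^r)$. Runs with $t>1/\varepsilon$ contribute $O(\varepsilon^{h-r})$ to the mean of $M/N^{1+h/r}$. Letting $\varepsilon\to0$, we get $M/N^{1+h/r}\to\sum_{\Pi}\psi$. The values of $\psi$ on $\Pi$ form a Poisson process on $(0,\infty)$ whose mass above $z$ is a constant times $z^{-r/h}$. Their sum is positive stable of index $r/h$.
\end{proof}

We do not know whether every mesh pattern count has a limit law.

\end{document}
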